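\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ol}{\Omega_\ell}
\newcommand{\On}{\Omega_{n\ell}}
\newcommand{\Ot}{\widetilde\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{\textbf{Short proofs for coupled local and nonlocal\\ evolution equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the results of G\'arriz, Quir\'os and Rossi on the heat equation coupled to a nonlocal diffusion equation, for the Cauchy, Neumann and Dirichlet problems. Well-posedness and comparison are read off from one series with positive terms. The decay of solutions and the local limit follow from one elementary estimate for translations, which does not require the local region to be convex. No result on nonlocal equations is quoted in the proofs. The original statements on decay and on the local limit need corrections, which we make and justify.
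\end{abstract}

\noindent 2010 \textit{Mathematics Subject Classification.} 35B40, 45K05, 47D06.

\section{Introduction and main results}

The heat equation $u_t=\Delta u$ is the gradient flow of $\frac12\int|\nabla u|^2$. If particles jump instead of moving continuously, its place is taken by
$$
u_t(x,t)=\int_{\R^N}J(x-y)(u(y,t)-u(x,t))\dd y,
$$
the gradient flow of $\frac14\iint J(x-y)(u(y)-u(x))^2$; see \cite{AMRT}. Throughout this paper $J\ge0$ is radial and measurable, with $\int J=1$.

G\'arriz, Quir\'os and Rossi \cite{GQR} introduced a model which uses the first energy in one region and the second in the rest of the domain. Our purpose is to prove their five main theorems in a simpler way. We keep their numbering.

The domain $\Omega$ is either $\R^N$ or bounded. The local region is a subdomain $\Ol$, the nonlocal region is $\On=\Omega\setminus\overline{\Ol}$, and the interface is $\Gamma=\Omega\cap\partial\Ol$. In place of smoothness we only ask that $\Ol$ and $\Omega$ have locally Lipschitz boundaries. We write $\chi$ for the characteristic function of $\On$, and fix $\alpha>0$.

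\subsection{The Cauchy problem}
Here $\Omega=\R^N$, and the model is
\begin{equation}\label{eq:problem}
\begin{cases}
u_t=\Delta u+Lu&\text{in }\Ol\times\R_+,\\
\partial_\eta u=0&\text{on }\Gamma\times\R_+,\\
u_t=Lu&\text{in }\On\times\R_+,
\end{cases}
\qquad\quad u(\cdot,0)=u_0,
\end{equation}
where the normal derivative is taken from $\Ol$ and
\begin{equation}\label{eq:L}
Lu(x)=\alpha\int_{\R^N}\theta(x,y)J(x-y)(u(y)-u(x))\dd y,\qquad
\theta(x,y)=\chi(x)+\chi(y)\ \text{ in }\Omega\times\Omega.
\end{equation}
Solutions are understood in the usual mild sense, recalled in \eqref{eq:mild}.

\begin{Theorem}\label{thm:C}
For each $u_0\in L^1(\R^N)$ the Cauchy problem has exactly one solution $u\in C([0,\infty);L^1(\R^N))$. Its mass $\int u(\cdot,t)$ is constant, and ordered data give ordered solutions.
\end{Theorem}

\subsection{The Neumann problem}
Now $\Omega$ is bounded. Functions on $\Omega$ are always extended by zero. In \eqref{eq:problem}--\eqref{eq:L} we put $\theta=0$ outside $\Omega\times\Omega$, so that no jump leaves $\Omega$, and we impose $\partial_\eta u=0$ on all of $\partial\Ol$.

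\begin{Theorem}\label{thm:N}
For each $u_0\in L^1(\Omega)$ the Neumann problem has exactly one solution $u\in C([0,\infty);L^1(\Omega))$. Its mass is constant, and ordered data give ordered solutions.
\end{Theorem}

\subsection{The Dirichlet problem}
Again $\Omega$ is bounded. This time we put $\theta=1$ outside $\Omega\times\Omega$, so that particles may jump out and be lost, and we impose $u=0$ on $\partial\Ol\cap\partial\Omega$.

\begin{Theorem}\label{thm:D}
For each $u_0\in L^1(\Omega)$ the Dirichlet problem has exactly one solution $u\in C([0,\infty);L^1(\Omega))$. Ordered data give ordered solutions.
\end{Theorem}

\subsection{Asymptotic behaviour}
Mass crosses $\Gamma$ only by jumping, so a very thin nonlocal region acts as an insulator. We exclude this by the condition
\begin{equation}\label{eq:T}
\kappa:=\inf_{\xi\in\Omega\setminus\Ol}\int_{\On}J(\xi-y)\dd y>0.
\end{equation}
It holds in the two situations covered by the arguments of \cite{GQR}.
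\begin{itemize}
\item \emph{$\Omega=\R^N$ and $\Ol$ is convex.} Every $\xi\notin\Ol$ lies on the boundary of an open half-space contained in $\On$. Hence $\kappa\ge1/2$, for every $J$.
\item \emph{$\Omega$ is bounded and $J>0$ near the origin.} The function $J*\chi$ is continuous, and positive on the compact set $\overline{\On}\supset\Omega\setminus\Ol$. Convexity is not needed.
\end{itemize}

\begin{Theorem}\label{thm:decay}
{\rm (a)} Assume \eqref{eq:T} and let $1<p<\infty$. Solutions of the Cauchy problem satisfy
$$
\|u(\cdot,t)\|_p\le C\,t^{-\frac N2(1-\frac1p)}\big(\|u_0\|_1+\|u_0\|_p\big).
$$
{\rm (b)} There is $\lambda>0$ such that, for $1\le p\le\infty$, solutions of the Dirichlet problem satisfy
$$
\|u(\cdot,t)\|_p\le Ce^{-\lambda t}\|u_0\|_p.
$$
{\rm (c)} Assume \eqref{eq:T}. There is $\beta>0$ such that, for $1\le p\le\infty$, solutions of the Neumann problem satisfy
$$
\Big\|u(\cdot,t)-|\Omega|^{-1}\int_\Omega u_0\Big\|_p\le Ce^{-\beta t}\|u_0\|_p.
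$$
The constants do not depend on $u_0$ or on $t>0$.
\end{Theorem}

The statement in \cite{GQR} asks only for $u_0\in L^1$ and contains no condition like \eqref{eq:T}. In that form it is false: Section \ref{sec:comments} shows that neither $u_0\in L^p$ nor \eqref{eq:T} can be dropped. The proof given there uses convexity of $\Ol$, through \cite[Lemma 2.1]{GQR}, and inequalities from \cite{AMRT,CM} for kernels that are positive near the origin and functions in $L^p$. Theorem \ref{thm:decay} thus includes every case reached by that proof. It needs no moment condition on $J$.

\subsection{Rescaling the kernel}
Let $J^\e(z)=\e^{-N-2}J(z/\e)$, and suppose that $M_2(J)=\int J(z)|z|^2\dd z$ is finite. Neither \eqref{eq:T} nor convexity is assumed here.

\begin{Theorem}\label{thm:limit}
Let $u_0\in L^2(\Omega)$ and let $u^\e$ solve one of the three problems with kernel $J^\e$ and datum $u_0$. Then, for every $T>0$,
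$$
\lim_{\e\to0}\ \sup_{0\le t\le T}\|u^\e(\cdot,t)-u(\cdot,t)\|_2=0,
$$
where $u$ solves the corresponding Cauchy, homogeneous Neumann or homogeneous Dirichlet problem in $\Omega$, with datum $u_0$, for
$$
u_t=\operatorname{div}(\sigma\nabla u),\qquad \sigma=1\ \text{ in }\Ol,\qquad \sigma=\alpha M_2(J)/N\ \text{ in }\On.
$$
In particular, for $\alpha=N/M_2(J)$ the limit equation is the heat equation.
\end{Theorem}

The theorem shows that the value $\alpha=1/M_2(J)$ printed in \cite{GQR} is the right one only for $N=1$.

\medskip

Let us compare with earlier proofs. In \cite{GQR} solutions are built by nested fixed point arguments that alternate between the two regions, and again through complete accretivity. The energy is then compared with the purely nonlocal one. Decay comes from the Nash inequality of Ca\~nizo and Molino \cite{CM} and the Poincar\'e inequalities of \cite{AMRT}, with separate arguments for $p<2$, $p=2$ and $p>2$. The local limit uses Mosco convergence. Dos Santos, Oliva and Rossi \cite{SOR} follow a similar scheme for a coupling through the flux. For the stationary problem in a bounded domain, Acosta, Bersetche and Rossi \cite{ABR} prove a Poincar\'e inequality without convexity, for kernels bounded below near the origin.

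Here the problem is treated as a bounded perturbation of the heat equation, and is solved by the classical Dyson--Phillips series \cite[Chapter IX]{Kato}. The rest depends on Lemma \ref{lem:key}: a short displacement either stays in $\Ol$, or can be replaced by two jumps with a common landing point in $\On$. A doubling argument in time then gives Theorem \ref{thm:decay}(a) for all $p$ at once, without a Nash inequality. Theorem \ref{thm:limit} reduces to a weak limit in a linear equation.

Several ingredients have well-known models. Inserting an intermediate point is a standard way to compare Dirichlet forms \cite{DS}, and the lemma is a large-scale pseudo-Poincar\'e inequality in the sense of \cite{SC}. Splitting a solution into a smooth and a rough part was used for nonlocal equations by Ignat and Rossi \cite{IR}, and the doubling step resembles Coulhon's extrapolation argument \cite{Cou}. We identify weak limits of difference quotients as in \cite[Chapter 6]{AMRT} and \cite[Lemma 2.2]{GQR}.

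\medskip

Section \ref{sec:prelim} contains the setting and the key lemma. Section \ref{sec:C} treats the Cauchy problem; its proofs of well-posedness and of the local limit are written so as to cover all three problems. Sections \ref{sec:N} and \ref{sec:D} prove exponential decay for the Neumann and Dirichlet problems. Section \ref{sec:comments} contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

Let $V$ be the space of $u\in L^2(\Omega)$ with $u|_{\Ol}\in H^1(\Ol)$. In the Dirichlet case we also require $u|_{\Ol}$ to be an $H^1$ limit of functions vanishing near $\partial\Omega$. The closed form $\int_{\Ol}\nabla u\cdot\nabla v$ on $V$ defines a self-adjoint operator $A_0$. The semigroup $H(t)=e^{-tA_0}$ is the heat semigroup in $\Ol$, with our boundary conditions, and the identity in $\On$. We use two textbook facts \cite[Chapters 2, 4 and 6]{Ou}.
\begin{itemize}
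\item[(H1)] $H(t)$ preserves positivity, is a contraction in every $L^p$ norm, and is strongly continuous in $L^p(\Omega)$ for $1\le p<\infty$.
\item[(H2)] If $\Omega$ is bounded, then $\|H(t)f\|_{L^\infty(\Ol)}\le C_t\|f\|_2$ for $t>0$.
\end{itemize}
A \emph{solution} with datum $u_0\in L^p(\Omega)$, $1\le p<\infty$, is a function $u\in C([0,\infty);L^p(\Omega))$ such that
\begin{equation}\label{eq:mild}
u(t)=H(t)u_0+\int_0^tH(t-s)Lu(s)\dd s,\qquad t\ge0.
\end{equation}
In $\Ol$ this is Duhamel's formula, and in $\On$ it is $u_t=Lu$ integrated in time.

In all three problems $\theta$ is symmetric and $0\le\theta\le2$. We write
$$
L=K-m,\qquad Ku(x)=\alpha\int_\Omega\theta(x,y)J(x-y)u(y)\dd y,\qquad m(x)=\alpha\int_{\R^N}\theta(x,y)J(x-y)\dd y.
$$
Since $0\le K1\le m\le2\alpha$, the operator $L$ is bounded and symmetric in $L^2(\Omega)$. So $A=A_0-L$ is self-adjoint, with form domain $V$ and form
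\begin{equation}\label{eq:form}
a(u,v)=\int_{\Ol}\nabla u\cdot\nabla v+\frac\alpha2\iint_{\R^{2N}}\theta(x,y)J(x-y)(u(y)-u(x))(v(y)-v(x))\dd y\dd x.
\end{equation}
We put $a(u)=a(u,\bar u)\ge0$.

We come to the key estimate. For an open set $W$, let $W_h$ be the set of $x$ such that the segment $[x,x+h]$ lies in $W$.

\begin{Lemma}\label{lem:key}
Let $U,G,W\subset\R^N$ be open and $\e,\kappa>0$. Assume that
\begin{equation}\label{eq:thick}
\int_{\R^N}J(z)\chi_G(\xi+\e z)\dd z\ge\kappa\qquad\text{for all }\xi\in W\setminus U.
\end{equation}
There is $C=C(J,\kappa)$ such that, for all $h\in\R^N$ and all $u\in L^2(\R^N)$ with $u|_U\in H^1(U)$,
$$
\int_{W_h}|u(x+h)-u(x)|^2\dd x\le C(\e+|h|)^2\Big(\int_U|\nabla u|^2+\int_W\int_GJ^\e(x-y)|u(y)-u(x)|^2\dd y\dd x\Big).
$$
\end{Lemma}

\begin{proof}
By scaling we may take $\e=1$. Choose $\delta\in(0,1]$ such that $\|J(\cdot+h)-J\|_1\le\kappa/4$ for $|h|\le\delta$. It suffices to consider $|h|\le\delta$. Indeed, any $h$ is the sum of at most $1+|h|/\delta$ equal steps of length at most $\delta$, and we can use the triangle inequality in $L^2$.

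The points $x$ with $[x,x+h]\subset U$ contribute at most $|h|^2\int_U|\nabla u|^2$. For smooth $u$ this follows from $u(x+h)-u(x)=\int_0^1h\cdot\nabla u(x+sh)\dd s$, and in general by density.

For any other $x\in W_h$ the segment contains a point $\xi\in W\setminus U$. Both $J(x-\cdot)$ and $J(x+h-\cdot)$ are within $\kappa/4$ of $J(\xi-\cdot)$ in $L^1$. Therefore
$$
\int_G\min\{J(x-y),J(x+h-y)\}\dd y\ge\kappa/2.
$$
Multiply $|u(x+h)-u(x)|^2\le2|u(y)-u(x)|^2+2|u(y)-u(x+h)|^2$ by this minimum and integrate over $y\in G$. This gives
$$
\frac\kappa2|u(x+h)-u(x)|^2\le2F(x)+2F(x+h),\qquad F(x):=\int_GJ(x-y)|u(y)-u(x)|^2\dd y.
$$
So these points contribute at most $\frac8\kappa\int_WF$.
\end{proof}

Under \eqref{eq:T}, the choice $U=\Ol$, $G=\On$, $W=\Omega$, $\e=1$ yields
\begin{equation}\label{eq:transl}
\int_{\Omega_h}|u(x+h)-u(x)|^2\dd x\le C(1+|h|)^2a(u),\qquad u\in V,\ h\in\R^N.
\end{equation}

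\section{The Cauchy problem}\label{sec:C}

\subsection{Existence, uniqueness and comparison}\label{sub:exist}
This argument applies to all three problems. The operator $B=L+2\alpha=K+(2\alpha-m)$ is symmetric, preserves positivity, and satisfies $B1\le2\alpha$. Its norm is therefore at most $2\alpha$ in $L^\infty$, in $L^1$, and hence in every $L^p$.

Equation \eqref{eq:mild} says that $u(0)=u_0$ and $\frac{\rm d}{{\rm d}s}[H(t-s)u(s)]=H(t-s)Lu(s)$ for $0\le s\le t$. By the product rule, it is equivalent to the following equation for $w(t)=e^{2\alpha t}u(t)$:
$$
w=w_0+\Phi w,\qquad w_0(t)=H(t)u_0,\qquad \Phi w(t)=\int_0^tH(t-s)Bw(s)\dd s.
$$
By (H1) and induction, $\Phi^n$ has norm at most $(2\alpha T)^n/n!$ in $C([0,T];L^p(\Omega))$, for $1\le p<\infty$. Thus $I-\Phi$ is invertible for every $T$, and the problem has exactly one solution,
\begin{equation}\label{eq:series}
u(t)=S(t)u_0:=e^{-2\alpha t}\sum_{n\ge0}(\Phi^nw_0)(t).
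\end{equation}
All terms are nonnegative if $u_0\ge0$. By linearity, this is the comparison principle.

We record two consequences. First, estimating term by term gives
\begin{equation}\label{eq:contr}
\|S(t)u_0\|_p\le\|u_0\|_p,\qquad 1\le p\le\infty.
\end{equation}
Second, $e^{-tA}u_0$ satisfies \eqref{eq:mild} for $u_0\in D(A)=D(A_0)$, and by density for $u_0\in L^2$. So $S(t)=e^{-tA}$ in $L^2$, and the spectral theorem gives
\begin{equation}\label{eq:spectral}
a(S(t)f)\le t^{-1}\|f\|_2^2.
\end{equation}

\subsection{Conservation of mass}
In the Cauchy and Neumann problems $\int_\Omega Lu=0$, by the symmetry of $\theta$. The Neumann heat semigroup preserves integrals, so integrating \eqref{eq:mild} over $\Omega$ gives $\int u(t)=\int u_0$. This proves Theorems \ref{thm:C}--\ref{thm:D}.

Since $\Ol$ may be unbounded, we recall why $H(t)$ preserves integrals, using Gaffney's method of weights. Let $0<s\le1$, let $f\in L^2(\Ol)$ have bounded support, and let $v-s\Delta v=f$ in $\Ol$ with Neumann conditions. Test with $v\min\{e^{|x|},n\}$, absorb the cross term, and let $n\to\infty$:
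$$
\int_{\Ol}(v^2+s|\nabla v|^2)e^{|x|}\le2\int_{\Ol}|fv|e^{|x|}<\infty.
$$
Hence $v,\nabla v\in L^1$, and testing with cut-off functions $\zeta(x/R)$, $R\to\infty$, gives $\int v=\int f$. By density the $L^1$ contractions $(I+sA_0)^{-1}$ preserve integrals. So does $H(t)=\lim_n(I+\frac tnA_0)^{-n}$.

\subsection{Asymptotic decay}

\begin{proof}[Proof of Theorem \ref{thm:decay}{\rm (a)}]
Put $\gamma=\frac N2(1-\frac1p)$, and let $\Pi_rf(x)$ be the average of $f$ over the ball $B_r(x)$. By \eqref{eq:transl}, averaged over $|h|<r$, and \eqref{eq:spectral},
$$
\|(I-\Pi_r)S(t)\|_{L^2\to L^2}\le Cr/\sqrt t\qquad\text{for }r\ge1.
$$
By \eqref{eq:contr}, the same operator has norm at most $2$ in $L^1$ and in $L^\infty$. Take $r=\rho\sqrt t$. By the Riesz--Thorin theorem we can fix $\rho>0$ so small that
$$
\|(I-\Pi_r)S(t)\|_{L^p\to L^p}\le2^{-\gamma-1}\qquad\text{for all }t\ge t_0:=\rho^{-2}.
$$
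Young's inequality gives $\|\Pi_r\|_{L^1\to L^p}\le Ct^{-\gamma}$. Now write
$$
u(2t)=(I-\Pi_r)S(t)u(t)+\Pi_ru(2t).
$$
It follows that $Y(t)=t^\gamma\|u(t)\|_p$ satisfies
$$
Y(2t)\le\tfrac12Y(t)+C_1\|u_0\|_1\qquad\text{for }t\ge t_0.
$$
The bound $Y\le\max\{(2t_0)^\gamma\|u_0\|_p,\,2C_1\|u_0\|_1\}$ holds in $(0,2t_0]$ by \eqref{eq:contr}, and it passes from $t\ge t_0$ to $2t$. Hence it holds for all $t>0$.
\end{proof}

\subsection{Rescaling the kernel}
We use the Trotter--Kato theorem \cite[Theorem IX.2.16]{Kato}. If $-A_\e$ and $-A_*$ generate strongly continuous contraction semigroups, and $(\zeta+A_\e)^{-1}\to(\zeta+A_*)^{-1}$ strongly for one $\zeta$ with $\operatorname{Re}\zeta>0$, then $e^{-tA_\e}\to e^{-tA_*}$ strongly, uniformly for $t$ in bounded intervals.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $A_\e$ and $a_\e$ be the operator and the form with kernel $J^\e$. Subsection \ref{sub:exist}, applied to the kernel $\e^2J^\e$ and the constant $\alpha/\e^2$, shows that $u^\e(t)=e^{-tA_\e}u_0$. In the Cauchy and Neumann cases put $\Ot=\Omega$ and $V_*=H^1(\Omega)$. In the Dirichlet case put $\Ot=\R^N$ and $V_*=H^1_0(\Omega)$. Let $A_*$ be the operator of the form $\int_\Omega\sigma\nabla v\cdot\nabla\varphi$ on $V_*$.

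Fix $f\in L^2(\Omega)$ and let $v_\e=(1+i+A_\e)^{-1}f$, that is,
\begin{equation}\label{eq:res}
(1+i)\int_\Omega v_\e\varphi+a_\e(v_\e,\varphi)=\int_\Omega f\varphi\qquad\text{for all }\varphi\in V.
\end{equation}
Take $\varphi=\bar v_\e$. The imaginary and real parts give
\begin{equation}\label{eq:apriori}
\|v_\e\|_2^2=\operatorname{Im}\int_\Omega f\bar v_\e,\qquad \|v_\e\|_2^2+a_\e(v_\e)\le\|f\|_2^2.
\end{equation}
On $\R^{2N}$ define
$$
{\rm d}\mu=J(z)\dd x\dd z,\qquad D_\e\varphi(x,z)=\frac{\varphi(x+\e z)-\varphi(x)}\e,\qquad g_\e=\theta(x,x+\e z)D_\e v_\e.
$$
The change of variables $y=x+\e z$ in \eqref{eq:form} gives
\begin{equation}\label{eq:aeps}
a_\e(v_\e,\varphi)=\int_{\Ol}\nabla v_\e\cdot\nabla\varphi+\frac\alpha2\int g_\e\,D_\e\varphi\dd\mu,\qquad \int|g_\e|^2\dd\mu\le\frac4\alpha\,a_\e(v_\e).
\end{equation}
So every sequence $\e\to0$ has a subsequence along which $v_\e\rightharpoonup v$ in $L^2(\Omega)$ and in $H^1(\Ol)$, and $g_\e\rightharpoonup g$ in $L^2(\mu)$. Also, since $M_2(J)<\infty$, dominated convergence in $z$ gives
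\begin{equation}\label{eq:smooth}
D_{\pm\e}\varphi\to z\cdot\nabla\varphi\quad\text{strongly in }L^2(\mu),\qquad\text{for }\varphi\in C_c^\infty(\R^N).
\end{equation}

\emph{Step 1: the limit has no jumps.} Let $G=\Ot\setminus\overline{\Ol}$ and let $W\Subset\Ot$ be open. As $\partial\Ol$ is Lipschitz, each $\xi\in W\setminus\Ol$ is the vertex of a truncated cone in $G$ of fixed aperture and height. As $J$ is radial, \eqref{eq:thick} holds with $U=\Ol$ for all small $\e$, with a constant independent of $\e$. Moreover $\theta\ge1$ in $W\times G$. Lemma \ref{lem:key} and \eqref{eq:apriori} give
$$
\|v_\e(\cdot+h)-v_\e\|_{L^2(W_h)}\le C(\e+|h|).
$$
The weak limit satisfies this bound with $\e=0$. Hence $v\in H^1_{\rm loc}(\Ot)$.

\emph{Step 2: identification of $g$.} Let $O$ be one of the open sets $\On$, $\Ol$, $\R^N\setminus\overline\Omega$, which cover $\R^N$ up to a null set. Take $\psi\in C_c^\infty(O)$ and $\omega\in C_c(\R^N)$. For small $\e$, both $x$ and $x+\e z$ lie in $O$ whenever $\psi(x)\omega(z)\ne0$. At such points $g_\e=0$ if $O\ne\On$. If $O=\On$, then by \eqref{eq:smooth}
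$$
\int g_\e\,\psi\omega\dd\mu=2\int(D_\e v_\e)\,\psi\omega\dd\mu=-2\int v_\e\,(D_{-\e}\psi)\,\omega\dd\mu\longrightarrow2\int(z\cdot\nabla v)\,\psi\omega\dd\mu.
$$
Thus $g=2\chi(x)\,z\cdot\nabla v(x)$. Since $J$ is radial,
\begin{equation}\label{eq:moments}
\int J(z)z_jz_k\dd z=\delta_{jk}M_2(J)/N.
\end{equation}
So $g\in L^2(\mu)$ implies $\nabla v\in L^2(\On)$, and Step 1 gives $v\in H^1(\Ot)$. In the Dirichlet case $v$ also vanishes outside the Lipschitz domain $\Omega$. In every case, then, $v\in V_*$.

\emph{Step 3: conclusion.} Take $\varphi\in C_c^\infty(\R^N)$, with support in $\Omega$ in the Dirichlet case. The restrictions of these functions to $\Omega$ belong to $V$ and are dense in $V_*$. In the Neumann case the values of $\varphi$ outside $\Omega$ do not enter \eqref{eq:aeps}. By \eqref{eq:aeps}--\eqref{eq:moments},
$$
a_\e(v_\e,\varphi)\to\int_{\Ol}\nabla v\cdot\nabla\varphi+\alpha\int\chi\,(z\cdot\nabla v)(z\cdot\nabla\varphi)\dd\mu=\int_\Omega\sigma\nabla v\cdot\nabla\varphi.
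$$
Passing to the limit in \eqref{eq:res} we find $v=(1+i+A_*)^{-1}f$, whatever the subsequence. Finally,
$$
\|v_\e\|_2^2=\operatorname{Im}\int_\Omega f\bar v_\e\to\operatorname{Im}\int_\Omega f\bar v=\|v\|_2^2.
$$
So $v_\e\to v$ strongly, and the Trotter--Kato theorem applies.
\end{proof}

\section{The Neumann problem}\label{sec:N}

Only the asymptotic behaviour remains. Let $Pf$ be the mean of $f$ over $\Omega$ in the Neumann case, and let $P=0$ in the Dirichlet case. The next lemma reduces both problems to a Poincar\'e inequality.

\begin{Lemma}\label{lem:gap}
Let $\Omega$ be bounded and $\inf_{\On}m>0$. If $c\|u-Pu\|_2^2\le a(u)$ on $V$ for some $c>0$, then there are $C,\beta>0$ such that $\|S(t)-P\|_{L^p\to L^p}\le Ce^{-\beta t}$ for all $1\le p\le\infty$.
\end{Lemma}

\begin{proof}
Since $AP=0$, the operators $R(t)=S(t)-P=S(t)(I-P)$ are symmetric and satisfy $R(t+s)=R(t)R(s)$. Their norm is at most $e^{-ct}$ in $L^2$, and at most $2$ in $L^1$ and $L^\infty$. Interpolation already gives exponential decay for each $1<p<\infty$.

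To include the endpoints we show that $\|R(t)\|_{L^\infty\to L^\infty}\to0$. The semigroup law then makes this decay exponential, symmetry transfers it to $L^1$, and interpolation to all $p$. Let $\|f\|_\infty\le1$. Then $v(t)=R(t)f$ is a solution with $|v|\le2$ and $\|v(t)\|_2\le|\Omega|^{1/2}e^{-ct}$. For all $\tau,n>0$, by \eqref{eq:mild}, (H2) and $|Kv|\le2\alpha J*|v|$,
\begin{align*}
\|v(t+\tau)\|_{L^\infty(\Ol)}&\le C_\tau\|v(t)\|_2+8\alpha\tau,\\
\|Kv(t)\|_\infty&\le2\alpha\|\min\{J,n\}\|_2\,\|v(t)\|_2+4\alpha\|(J-n)_+\|_1.
\end{align*}
Taking $\tau$ small and $n$ large, we see that $\|v(t)\|_{L^\infty(\Ol)}$ and $\|Kv(t)\|_\infty$ tend to $0$ as $t\to\infty$, uniformly in $f$. So does $\|v(t)\|_{L^\infty(\On)}$, because $v_t+mv=Kv$ in $\On$ and $\inf_{\On}m>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}{\rm (c)}]
By \eqref{eq:T}, $m\ge2\alpha\kappa$ in $\On$. We obtain the Poincar\'e inequality by the usual compactness argument (compare \cite{ABR}). Let $Z=\{(x,y):[x,y]\subset\Omega\}$. Integrating \eqref{eq:transl} over $|h|\le\operatorname{diam}\Omega$ gives
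$$
Q(u):=\iint_Z(u(y)-u(x))^2\dd y\dd x\le Ca(u).
$$
A bounded Lipschitz domain has the cone property, so the sections of $Z$ satisfy $|Z_x|\ge c_0>0$ for all $x\in\Omega$.

Suppose the Poincar\'e inequality fails. Then there are $u_n$ with $Pu_n=0$, $\|u_n\|_2=1$, $Q(u_n)\to0$ and $u_n\rightharpoonup u$ in $L^2$. By weak lower semicontinuity $Q(u)=0$, so $u$ is constant in each ball contained in $\Omega$. As $\Omega$ is connected and $Pu=0$, we get $u=0$. The integral operator with kernel $\chi_Z$ is Hilbert--Schmidt, hence compact. Therefore
$$
Q(u_n)=2\int_\Omega|Z_x|\,u_n(x)^2\dd x-2\iint_Zu_n(x)u_n(y)\dd y\dd x\ge2c_0-o(1),
$$
a contradiction. Lemma \ref{lem:gap} now applies.
\end{proof}

\section{The Dirichlet problem}\label{sec:D}

\begin{proof}[Proof of Theorem \ref{thm:decay}{\rm (b)}]
Here $\theta\ge1$ almost everywhere outside $\Ol\times\Ol$, so $m\ge\alpha$ in $\On$. Let $u\in V$, and let $b$ be its mean over $\Ol$. The classical Poincar\'e--Wirtinger inequality gives
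$$
\int_{\Ol}\int_{\Ol}J(x-y)(u(y)-u(x))^2\dd y\dd x\le4\int_{\Ol}(u-b)^2\le C\int_{\Ol}|\nabla u|^2.
$$
Apply Lemma \ref{lem:key} with $U=\emptyset$, $G=W=\R^N$, $\e=\kappa=1$, and a fixed $h$ with $|h|>\operatorname{diam}\Omega$:
$$
2\|u\|_2^2=\int_{\R^N}(u(x+h)-u(x))^2\dd x\le C\iint_{\R^{2N}}J(x-y)(u(y)-u(x))^2\dd y\dd x\le C'a(u).
$$
Lemma \ref{lem:gap} concludes the proof.
\end{proof}

\section{Comments on the hypotheses}\label{sec:comments}

The following examples are not used in the proofs. They show why Theorem \ref{thm:decay} cannot be stated as in \cite{GQR}.

\begin{itemize}
\item \emph{Integrable data are not enough when $p>1$.} If $u_0\ge0$, the first term of \eqref{eq:series} gives $u(t)\ge e^{-2\alpha t}u_0$ in $\On$. If $u_0\notin L^p(\On)$, then $\|u(t)\|_p=\infty$ for every $t$, in all three problems.

\item \emph{Part {\rm (c)} fails without \eqref{eq:T}.} If $J(z)=0$ for $|z|\le\operatorname{diam}\Omega$, then $L=0$ and $\chi$ is a nonconstant stationary solution.

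\item \emph{Part {\rm (a)} fails without \eqref{eq:T}, even if $\Gamma$ is a smooth graph.} Let $N=2$ and let $J$ be supported in the unit ball. We build tall rooms with thin nonlocal walls. Let $\Ol=\{x_2<q(x_1)\}$, where $q$ is smooth and, for each $n\ge2$, satisfies $q(4n)=q(4n+1)=-n$ and $q\ge n+1$ in $I_n=[4n-1,4n+2]$ outside a set of measure $n^{-2}$. Fix a nonzero $\psi\in C_c^\infty(-1,1)$. Let $\varphi_n=\psi(x_2/n)$ in $\Ol\cap\{4n<x_1<4n+1\}$, and $\varphi_n=0$ elsewhere. Then $\varphi_n$ is smooth in $\Ol$, $\|\varphi_n\|_1+\|\varphi_n\|_2\le Cn$, $\|\varphi_n\|_2^2\ge cn$, and
$$
a(\varphi_n)\le C/n+C\,\big|\On\cap(I_n\times[-n-1,n+1])\big|\le C'/n.
$$
By the spectral theorem, $\|S(t)\varphi_n\|_2^2\ge\|\varphi_n\|_2^2-2t\,a(\varphi_n)$. This is at least $cn/2$ at the time $t_n=cn^2/(4C')$. So the operators $t_n^{1/2}S(t_n):L^1\cap L^2\to L^2$ have norm at least a constant times $\sqrt n$. By the uniform boundedness principle, there is $u_0\in L^1\cap L^2$ for which $t^{1/2}\|u(t)\|_2$ is unbounded.
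\end{itemize}

\end{document}
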